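\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Fock-Goncharov coordinates for PU(2,1): a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\rR}{\mathfrak R}
\newcommand{\boX}{\mathcal X}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
March\'e and Will showed that the decorations of an ideal triangulation of a punctured surface parametrize the generic framed representations of its fundamental group in PU(2,1). We give a short, self-contained proof of this theorem. It rests on a normal form for two flags in the complex hyperbolic plane, in which their gluing invariant is read from a single Hermitian product. No isometry has to be computed.
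\end{abstract}

\section{Introduction}

Fock and Goncharov \cite{FG1} use an ideal triangulation of a punctured surface to put coordinates on the framed representations of its fundamental group in a split Lie group. March\'e and Will \cite{MW} found coordinates of the same kind for the non-split group PU(2,1), which acts on the complex hyperbolic plane $\HdC$. The purpose of this note is to give a simpler proof of their main theorem.

Let $\Sigma$ be a closed oriented surface with $n\geq 1$ points removed, and assume that $\chi(\Sigma)<0$. Write $\pi$ for its fundamental group and $X$ for the set of lifts of the punctures to the boundary of the universal cover. A \textit{flag} consists of a complex line of $\HdC$ and a point on the boundary of that line. A \textit{framed representation} is a pair $(\rho,F)$, where
\begin{itemize}
\item $\rho$ is a homomorphism from $\pi$ to PU(2,1);
\item $F$ assigns a flag to each $x\in X$, and $F(\gamma x)=\rho(\gamma)F(x)$ for all $\gamma\in\pi$.
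\end{itemize}
An element $h$ of PU(2,1) sends $(\rho,F)$ to $(h\rho h^{-1},hF)$. We call $\rR$ the set of orbits.

\begin{rem}
If $\gamma_1,\dots,\gamma_n\in\pi$ are loops around the punctures, then $X$ is the disjoint union of the coset spaces $\pi/\la\gamma_r\ra$. To give $F$ is therefore to give, for each $r$, one flag preserved by $\rho(\gamma_r)$.
\end{rem}

An ideal triangulation $T$ of $\Sigma$ lifts to a triangulation $\widehat T$ with vertex set $X$. Let $\rR^T\subset\rR$ consist of the classes for which every face of $\widehat T$ carries a generic triple of flags (definition \ref{generic}). Such a triple has numerical invariants $\phi$, $\Phi$ and $\delta$. A \textit{decoration} of $T$ prescribes values for these invariants, subject to explicit relations on each face and to one equation on each edge (definition \ref{deco} and remark \ref{misprints}). The set of decorations is written $\boX(T)$.

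\begin{theo}[March\'e and Will {\cite[theorem 1]{MW}}]\label{main}
For every ideal triangulation $T$ of $\Sigma$, the invariants $(\phi,\Phi,\delta)$ define a bijection from $\rR^T$ onto $\boX(T)$.
\end{theo}

The only earlier proof we know is that of \cite{MW}; our references and comparisons are to its arXiv text. It classifies in turn triples of complex lines, pairs of flags, a flag with two complex lines, and triples of flags. It then introduces exchange and transfer isometries by means of Lagrangian reflections, computes their matrices in a standard position, and shows that these matrices form a cocycle on a complex of hexagons. The representation is the holonomy of the cocycle.

Our starting point is that the polar vectors $\bc_1,\bc_2$ and the null vectors $\bp_1,\bp_2$ of two generic flags can be scaled so that
$$\bc_1-\bp_1=\bc_2-\bp_2 .$$
This shows in a few lines that two pairs with the same gluing invariant differ by \textit{exactly one} isometry. The existence of that isometry lets us attach triangles to one another, and its uniqueness produces the representation. The Lagrangian reflections, the standard position, the exchange and transfer isometries, the hexagons and the cocycle are all unnecessary. Asymptotic complex lines, which are excluded from the construction by reflections in \cite[proposition 7]{MW}, need no separate treatment. The explicit matrices of \cite{MW} keep their interest for other questions, such as the holonomy of the cusps.

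Several ingredients are borrowed. The invariants and their relations are those of \cite{MW}. The proof of proposition \ref{triples} condenses the Gram matrix method of that paper, and writes out the computations left there to the reader. The classification of triples of complex lines is found in Pratoussevitch \cite{Pr}, and Cunha and Gusevskii \cite{CG} use Gram matrices in place of standard positions for quadruples of boundary points. Assembling triangles in the universal cover is the classical argument behind Thurston's shear coordinates and Penner's coordinates \cite{Pe}; Fock and Goncharov apply it to convex projective structures in \cite[section 2]{FG2}. For related coordinates on PU(2,1)-representations, see \cite{PP,Wi}. We use none of these works in the proofs.

Here is the plan.
\begin{itemize}
\item Section \ref{geometry} fixes the notation.
\item Section \ref{flags} classifies generic pairs and triples of flags.
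\item Section \ref{surfaces} defines $\boX(T)$ and proves theorem \ref{main}.
\end{itemize}

\section{Complex hyperbolic geometry}\label{geometry}

\subsection{Generalities}

Equip $\C^3$ with a Hermitian form $\la\cdot,\cdot\ra$ of signature $(2,1)$, linear in the first variable. The negative vectors project to $\HdC\subset\C P^2$, and the non-zero null vectors project to its boundary (see \cite{Go}). By an \textit{isometry} we always mean an element of PU(2,1).

The Gram matrix of three vectors $v_1,v_2,v_3$ is $(\la v_r,v_s\ra)_{r,s}$. By Sylvester's law of inertia, the Gram matrices of the bases of $\C^3$ are exactly the Hermitian matrices of signature $(2,1)$. If two bases have the same Gram matrix, the linear map taking one to the other lies in U(2,1).

\subsection{Complex lines and flags}

A complex line $C$ is the set of points of $\HdC$ orthogonal to a positive vector $\bc$, called a \textit{polar vector} of $C$. A flag $F=(C,p)$ is thus represented by two non-zero vectors $\bc$ and $\bp$, each defined up to a scalar, such that
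$$\la\bc,\bc\ra>0,\qquad \la\bp,\bp\ra=\la\bp,\bc\ra=0.$$
These two vectors form a basis of the plane $\bp^\perp$. The only null vectors of that plane are the multiples of $\bp$, because $\alpha\bc+\beta\bp$ has square norm $|\alpha|^2\la\bc,\bc\ra$. We write $(\bc_i,\bp_i)$ for representatives of a flag $F_i=(C_i,p_i)$.

\begin{defi}\label{generic}
A pair $(F_1,F_2)$ is \textit{generic} if $\la\bc_1,\bc_2\ra$, $\la\bp_1,\bc_2\ra$ and $\la\bp_2,\bc_1\ra$ are non-zero. A triple $(F_1,F_2,F_3)$ is \textit{generic} if its pairs are generic and $(\bc_1,\bc_2,\bc_3)$ is a basis of $\C^3$.
\end{defi}

\section{Invariants of flags}\label{flags}

All the quotients defined in this section are independent of the choice of representatives, and are preserved by isometries.

\subsection{Invariant of two flags}

\begin{defi}
The gluing invariant of a generic pair of flags is
$$m(F_1,F_2)=\frac{\la\bc_1,\bc_2\ra\la\bp_1,\bp_2\ra}{\la\bc_1,\bp_2\ra\la\bp_1,\bc_2\ra}.$$
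\end{defi}

\begin{prop}\label{pairs}
If two generic pairs of flags have the same invariant $m$, exactly one isometry maps the first pair to the second.
\end{prop}

\begin{proof}
Let $(F_1,F_2)$ be generic. We have $\la\bp_1,\bp_2\ra\neq0$: otherwise $\bp_1$ would be a multiple of $\bp_2$, hence orthogonal to $\bc_2$. Pick a non-zero vector $\be\in\bp_1^\perp\cap\bp_2^\perp$. For $i=1,2$, it is a linear combination of $\bc_i$ and $\bp_i$. Both coefficients are non-zero, since neither $\bc_i$ nor $\bp_i$ lies in $\bp_1^\perp\cap\bp_2^\perp$. We can therefore rescale the representatives so that
\begin{equation}\label{normal}
\bc_1=\be+\bp_1,\qquad \bc_2=\be+\bp_2.
\end{equation}
Then $\la\be,\be\ra=\la\bc_1,\bc_1\ra>0$, and a common rescaling of the five vectors gives $\la\be,\be\ra=1$. Put $z=\la\bp_1,\bp_2\ra$. The Gram matrix of $(\bp_1,\be,\bp_2)$ and the invariant of the pair are
$$\begin{bmatrix}0&0&z\\0&1&0\\ \ba z&0&0\end{bmatrix}
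\qquad\text{and}\qquad
m=\frac{(1+z)z}{z\cdot z}=1+\frac1z .$$
So $(\bp_1,\be,\bp_2)$ is a basis whose Gram matrix depends only on $m$. For two pairs with the same $m$, the linear map between the two bases lies in U(2,1), and by (\ref{normal}) it takes one pair to the other.

If an element of U(2,1) preserves $F_1$ and $F_2$, it also preserves $\bp_1^\perp\cap\bp_2^\perp=\C\be$, so it is diagonal in this basis. Since $\be+\bp_1$ and $\be+\bp_2$ are eigenvectors, it is scalar. This proves uniqueness.
\end{proof}

\begin{rem}
The vector $\be$ is polar to the complex line through $p_1$ and $p_2$. That line also appears in \cite[proposition 5]{MW}, where it reduces pairs of flags to triples of complex lines. The scaling (\ref{normal}) replaces this reduction.
\end{rem}

\subsection{Invariants of three flags}

In this subsection, $(i,j,k)$ runs over the orderings of $\{1,2,3\}$.

\begin{defi}\label{invariants}
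Given a generic triple of flags, choose polar vectors of norm $1$ and let $G=(g_{rs})$ be their Gram matrix. The invariants of the triple are
$$\phi_{ij}=|g_{ij}|^2,\qquad \Phi_{ijk}=g_{ij}g_{jk}g_{ki},\qquad
\delta^i_{jk}=g_{jk}\,\frac{\la\bp_i,\bc_j\ra}{\la\bp_i,\bc_k\ra}.$$
\end{defi}

\begin{prop}\label{triples}
These invariants define a bijection from the set of generic triples of flags up to isometry onto the set of solutions of
\begin{gather}
\phi_{ij}=\phi_{ji}>0,\qquad \Phi_{ijk}=\Phi_{jki}=\ba{\Phi_{ikj}},\qquad
|\Phi_{ijk}|^2=\phi_{ij}\phi_{jk}\phi_{ki},\label{R1}\\
\Delta:=1-\phi_{ij}-\phi_{jk}-\phi_{ki}+\Phi_{ijk}+\Phi_{ikj}<0,\label{R2}\\
\delta^i_{jk}\delta^i_{kj}=\phi_{jk},\label{R3}\\
(1-\phi_{ik})|\delta^i_{jk}|^2+2\Re\big[(\Phi_{ikj}-\phi_{jk})\delta^i_{jk}\big]
+\phi_{jk}(1-\phi_{ij})=0.\label{R4}
\end{gather}
Moreover $m(F_i,F_j)=m^k_{ij}$, where $m^k_{ij}$ is defined by
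\begin{equation}\label{mk}
\begin{split}
\Delta\,\phi_{ik}\phi_{jk}\,m^k_{ij}={}&\phi_{ik}\phi_{jk}(\Phi_{ijk}-\phi_{ij})
+\phi_{ik}(\phi_{ij}\phi_{jk}-\Phi_{ijk})\,\delta^i_{kj}\\
&+\phi_{jk}(\phi_{ij}\phi_{ik}-\Phi_{ijk})\,\ba{\delta^j_{ki}}
+\Phi_{ijk}(1-\phi_{ij})\,\delta^i_{kj}\ba{\delta^j_{ki}}.
\end{split}
\end{equation}
\end{prop}

\begin{proof}
\textit{The lines.} Multiplying $\bc_1$ and $\bc_3$ by scalars of modulus $1$, we make $g_{12}$ and $g_{23}$ positive. Hermitian matrices with unit diagonal, $g_{12}>0$, $g_{23}>0$ and $g_{31}\neq0$ correspond bijectively to solutions of (\ref{R1}), through
$$g_{12}=\sqrt{\phi_{12}},\qquad g_{23}=\sqrt{\phi_{23}},\qquad g_{31}=\Phi_{123}/(g_{12}g_{23}).$$
Such a matrix has trace $3$ and determinant $\Delta$, so its signature is $(2,1)$ if and only if $\Delta<0$. Hence the solutions of (\ref{R1}) and (\ref{R2}) classify, up to isometry, the triples of complex lines whose polar vectors are independent and pairwise non-orthogonal.

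\medskip
\textit{The points.} Fix such a triple of lines. The adjugate matrix $(a_{rs})=\Delta G^{-1}$ has entries
$$a_{kk}=1-\phi_{ij},\qquad a_{ij}=g_{ik}g_{kj}-g_{ij}.$$
For all $v,w\in\C^3$ we have
\begin{equation}\label{product}
\Delta\,\la v,w\ra=\sum_{r,s}\la v,\bc_r\ra\,a_{rs}\,\la\bc_s,w\ra,
\end{equation}
because both sides are linear in $v$ and agree for $v=\bc_1,\bc_2,\bc_3$.

The three products $\la v,\bc_r\ra$ are linear coordinates on $\C^3$. So the points $p_i\in\C P^2$ that are orthogonal to $\bc_i$, and to neither $\bc_j$ nor $\bc_k$, are parametrized by $u=\la\bp_i,\bc_j\ra/\la\bp_i,\bc_k\ra\in\C^*$. Since $\delta^i_{jk}=g_{jk}u$ and $\delta^i_{kj}=g_{kj}/u$, they correspond bijectively to the solutions $(\delta^i_{jk},\delta^i_{kj})$ of (\ref{R3}). Scale $\bp_i$ so that its products with $\bc_i,\bc_j,\bc_k$ are $0,\delta^i_{jk},g_{jk}$. Then (\ref{product}) reads
$$\Delta\,\la\bp_i,\bp_i\ra=a_{jj}|\delta^i_{jk}|^2+2\Re\big[a_{jk}g_{kj}\,\delta^i_{jk}\big]+a_{kk}\phi_{jk}.$$
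As $a_{jk}g_{kj}=\Phi_{ikj}-\phi_{jk}$, this is the left-hand side of (\ref{R4}). Thus (\ref{R4}), for either order of $j$ and $k$, says exactly that $\bp_i$ is null, that is, that $(C_i,p_i)$ is a flag. The bijection follows.

\medskip
\textit{The gluing invariant.} Now scale $\bp_i$ and $\bp_j$ so that their products with $\bc_i,\bc_j,\bc_k$ are $(0,g_{kj},\delta^i_{kj})$ and $(g_{ki},0,\delta^j_{ki})$ respectively. Then
$$m(F_i,F_j)=\frac{g_{ij}\la\bp_i,\bp_j\ra}{g_{ik}g_{kj}}
=\frac{\Phi_{ijk}\la\bp_i,\bp_j\ra}{\phi_{ik}\phi_{jk}},$$
and (\ref{product}) gives
\begin{align*}
\Delta\,\la\bp_i,\bp_j\ra
&=g_{kj}a_{ji}g_{ik}+a_{ki}g_{ik}\,\delta^i_{kj}+g_{kj}a_{jk}\,\ba{\delta^j_{ki}}
+a_{kk}\,\delta^i_{kj}\ba{\delta^j_{ki}}\\
&=(\phi_{ik}\phi_{jk}-\Phi_{ikj})+(\Phi_{ikj}-\phi_{ik})\,\delta^i_{kj}\\
&\qquad+(\Phi_{ikj}-\phi_{jk})\,\ba{\delta^j_{ki}}+(1-\phi_{ij})\,\delta^i_{kj}\ba{\delta^j_{ki}}.
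\end{align*}
Multiply by $\Phi_{ijk}$ and use $\Phi_{ijk}\Phi_{ikj}=\phi_{ij}\phi_{jk}\phi_{ki}$. The four terms become, in order, those of (\ref{mk}).
\end{proof}

\section{Decorated triangulations and representations of $\pi$}\label{surfaces}

Fix an ideal triangulation $T$ of $\Sigma$. A face of $T$ may have repeated vertices or edges, so we work with the lift $\widehat T$, which is combinatorially the Farey triangulation of the disk. Its dual graph is a trivalent tree, and each edge cuts the disk into two halves whose only common vertices are the ends of that edge. List the faces as $t_0,t_1,\dots$ by non-decreasing distance from $t_0$ in the tree. Then each face after $t_0$ shares an edge with an earlier face, and its third vertex belongs to no earlier face.

\begin{defi}\label{deco}
A \textit{decoration} of $T$ consists of $\pi$-invariant families of numbers $\phi_{ij}>0$, indexed by the edges of $\widehat T$, and $\Phi_{ijk},\delta^i_{jk}\in\C$, indexed by its ordered faces, such that
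\begin{itemize}
\item the relations (\ref{R1})--(\ref{R4}) hold on each face;
\item for any two faces $(i,j,k)$ and $(i,j,l)$ with a common edge, the numbers defined by (\ref{mk}) satisfy $m^k_{ij}=m^l_{ij}$.
\end{itemize}
We write $\boX(T)$ for the set of decorations.
\end{defi}

\begin{rem}\label{misprints}
This is the space $\boX(T)$ of \cite[section 5]{MW}, with the relations on $\delta$ as they are established in \cite[proposition 6]{MW}. Two slips occur where that paper repeats them in the definition of $\boX(T)$. The last term of (\ref{R4}) is printed as $\phi_{jk}(1-\phi_{ik})$, which is false for any triple of flags with $\phi_{ij}\neq\phi_{ik}$. The relation (\ref{R3}), which says that $\delta^i_{jk}$ and $\delta^i_{kj}$ describe the same point, is left out.
\end{rem}

Say that a map $F$ from $X$ to the set of flags \textit{realizes} a decoration if, on every face of $\widehat T$, it gives a generic triple with the prescribed invariants. No equivariance is required.

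\begin{lem}\label{develop}
Every decoration has a realization. If $F$ and $F'$ realize the same decoration, then $F'=hF$ for a unique isometry $h$.
\end{lem}

\begin{proof}
By proposition \ref{triples}, we can choose for each face a generic triple with the prescribed invariants. Use the triple of $t_0$ to define $F$ on its vertices, and go through the other faces in order. Let $(i,j,l)$ be the next one, where $l$ is the new vertex and $(i,j,k)$ is an earlier face, and let $(F_i,F_j,F_l)$ be its chosen triple. Then
$$m(F_i,F_j)=m^l_{ij}=m^k_{ij}=m\big(F(i),F(j)\big).$$
By proposition \ref{pairs}, an isometry takes $(F_i,F_j)$ to $(F(i),F(j))$. Define $F(l)$ as the image of $F_l$ under it. This induction yields a realization.

If $F$ and $F'$ are two realizations, proposition \ref{triples} gives for each face $t$ an isometry $h_t$ with $F'=h_tF$ on the vertices of $t$. By proposition \ref{pairs}, $h_t$ is determined by this equality at the two ends of any edge of $t$. So it is unique, and it is the same for adjacent faces, hence for all faces.
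\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $(\rho,F)$ represent an element of $\rR^T$. The invariants of the triples carried by the faces of $\widehat T$ depend only on the class of $(\rho,F)$, and they are $\pi$-invariant because $F$ is equivariant. By proposition \ref{triples}, they satisfy (\ref{R1})--(\ref{R4}), and $m^k_{ij}=m(F(i),F(j))=m^l_{ij}$. This defines the map $\rR^T\to\boX(T)$.

\textit{Surjectivity.} Let $F$ realize a given decoration, and let $\gamma\in\pi$. As the decoration is $\pi$-invariant, $F\circ\gamma$ realizes it too. By lemma \ref{develop}, there is a unique isometry $\rho(\gamma)$ such that $F\circ\gamma=\rho(\gamma)F$. Since $F(\gamma\gamma'x)=\rho(\gamma)\rho(\gamma')F(x)$ for all $x$, uniqueness gives $\rho(\gamma\gamma')=\rho(\gamma)\rho(\gamma')$. So $(\rho,F)$ defines an element of $\rR^T$ with the given decoration.

\textit{Injectivity.} If $(\rho,F)$ and $(\rho',F')$ have the same decoration, lemma \ref{develop} gives $F'=hF$ for some isometry $h$. Both $\rho'(\gamma)$ and $h\rho(\gamma)h^{-1}$ take $F'$ to $F'\circ\gamma$, so they are equal by the same lemma. Hence $(\rho',F')=(h\rho h^{-1},hF)$.
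\end{proof}

\end{document}
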